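\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\EX}{\mathsf{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{Massive SLE(4) in Infinite Volume:\\ Transience, Martingales and an Integral Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study massive SLE(4) in the upper half plane for a locally bounded mass, with no condition at infinity. We prove that the curve always goes to infinity and that the massive free boson factorizes along it. We find the exact growth of the mass up to which the partition function ratio is a true martingale. We also give an explicit integral test on the mass. If the integral converges, the massive and critical curves have equivalent laws. If it diverges, the laws are singular for all boundary heights with at most one exception, and there is no exception for masses comparable to a regular radial function.
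\end{abstract}

\section{Introduction}

A near-critical interface can often be described by weighting the critical one with a ratio of partition functions \cite{BBK}. This description can break down in two ways. The perturbation may be visible at arbitrarily short distances, as in near-critical percolation \cite{NW}. It may also accumulate at large distances. This paper is about the second effect, for the level line of the free boson.

Bauer, Bernard and Cantini \cite{BBC} added a position dependent mass to the free boson whose level line is SLE(4) \cite{SS2}. They showed that the partition function ratio in the slit half plane is a local martingale for SLE(4), and they computed the drift that it adds to the Loewner equation. They then deduced that the massive field splits into independent fields on the two sides of the curve. This last step rests on the assumption, stated in their paper, that the massive curve goes to infinity. They did not determine when the local martingale is a true one.

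Makarov and Smirnov \cite{MS} observed that, for a bounded mass in a bounded domain, the Hadamard formula bounds the time integral of the squared drift by a constant. Novikov's criterion then makes the massive and critical laws equivalent. Papon \cite{P1,P2} gave complete proofs in this setting, constructed the coupling with the massive field and identified the density. The corresponding theory for SLE(2) is due to Chelkak and Wan \cite{CW}. Papon's results cover conformal images of bounded continuous masses in bounded domains, and she remarks that this class is probably not optimal. It does not contain the constant mass in the half plane.

We remove every condition at infinity. The global bound on the drift is then false, and the massive law is often singular, so transience cannot be borrowed from the critical curve. Our main tool is a form of the Makarov--Smirnov bound that counts only the times when the tip lies in a given set. We combine it with crossing estimates drawn from martingale observables, an idea that goes back to refs.~\cite{SS1,KS}.

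\section{Summary}

Throughout, the mass $m\ge0$ is a Borel function on $\bH$ that is bounded on bounded sets. Other simply connected domains are reached by conformal covariance. We write $z=x+iy$ and
$$\mu(dz)=\frac{m^2(z)}{2\pi}\,d^2z,\qquad G(z,z')=\log\Big|\frac{z-\bar z'}{z-z'}\Big|.$$
We normalize the field so that its massless covariance is $G$; it is the field of ref.~\cite{BBC} divided by $\sqrt2$. Its boundary values are $-\beta$ on $\bR_+$ and $\pi-\beta$ on $\bR_-$, where the height $\beta$ is any real number. Ref.~\cite{BBC} is written for $\beta=0$, and refs.~\cite{P1,P2} for $\beta=\pi/2$.

Let $\gamma$ be a simple curve from $0$, with Loewner maps $g_t$ and driving function $\xi_t$. Put $\bH_t=\bH\setminus\gamma_{[0,t]}$, $h_t=g_t-\xi_t$ and
$$a_t=\arg h_t,\qquad \varphi_t=a_t-\beta,\qquad \theta_t=-\Im\,(2/h_t).$$
Let $\Phi_t$ be the bounded solution of $(-\Delta+m^2)\Phi_t=0$ in $\bH_t$ with the boundary values of $\varphi_t$. The partition function ratio and the drift of ref.~\cite{BBC} are
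\begin{equation}\label{ZF}
\cZ_t\ \propto\ \Big[\frac{{\rm Det}[-\Delta+m^2]_{\bH_t}}{{\rm Det}[-\Delta]_{\bH_t}}\Big]^{-1/2}e^{-\frac12\int\varphi_t\Phi_t\,d\mu},\qquad F_t=-2\int\theta_t\Phi_t\,d\mu ,
\end{equation}
with $\cZ_0=1$. The first formula is meaningful when $m$ has bounded support. We write $P_0$ for the law of SLE(4), under which $\xi_t=2B_t$. We write $\bD_r$ for the disc $\{|z|<r\}$ and $\tau_r$ for the exit time of $\gamma$ from it.

\begin{theorem}\label{t1}
For every $m$ and $\beta$ the following hold.

(i) The ratios $\cZ_t$ of the masses $m\ind_{\bD_n}$ converge in $P_0$-probability, as $n\to\infty$, to the positive local martingale $\cZ_t=\exp(\frac12\int_0^tF\,dB-\frac18\int_0^tF^2ds)$. The equation $d\xi_t=2\,dB^{[m]}_t+F_t\,dt$ defines a unique law $P_m$ on simple curves, up to the lifetime $T=\lim_{r\to\infty}\tau_r$.

(ii) $P_m$-almost surely, $\gamma_t\to\infty$ as $t\uparrow T$.

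(iii) Sample $\gamma$ from $P_m$. On its right and on its left, sample independent free fields of mass $m$ with constant boundary values $-\beta$ and $\pi-\beta$. Their sum is the free field of mass $m$ in $\bH$ with the boundary values above.
\end{theorem}

The lifetime may be finite, since a curve can reach infinity with finite capacity. This decides whether $\cZ_t$ is a true martingale.

\begin{theorem}\label{t2}
Let $\rho\ge1$ be a nondecreasing function on $[0,\infty)$.

(i) If $m(z)\le\rho(|z|)$ and $\int^\infty dr/\rho(r)=\infty$, then for every $\beta$ we have $T=\infty$ almost surely, and $\cZ_t$ is a martingale.

(ii) Suppose that $m(z)\asymp\rho(|z|)$, $\rho(2r)\le C\rho(r)$ and $\int^\infty dr/\rho(r)<\infty$. If $\beta\notin(0,\pi)$, then $\EX_mT<\infty$ and $\EX_0\cZ_t\to0$, so $\cZ_t$ is a strict local martingale.
\end{theorem}

We turn to the law of the whole curve. Let $w(z)$ be the probability that Brownian motion from $z$, killed at rate $m^2/2$, dies before leaving $\bH$. Define
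$$\nu=(1-w)\mu,\qquad p(z)=\frac y{|z|},\qquad K(z,z')=\frac{yy'}{(|z|+|z'|)\,|z-\bar z'|},$$
and, with $K\lambda(z)=\int K(z,z')\lambda(dz')$,
\begin{equation}\label{test}
I(\lambda)=\int_\bH\min\big(p,\,K\lambda\big)\,d\lambda .
\end{equation}

\begin{theorem}\label{t3}
(i) If $I(\nu)<\infty$, then $P_m$ and $P_0$ are equivalent for every $\beta$. In particular $\cZ_t$ is uniformly integrable.

(ii) If $I(\nu)=\infty$, then $P_m$ and $P_0$ are singular for every $\beta$ with at most one exception. An exception can only lie in $[0,\pi]$, and it is neither $0$ nor $\pi$ if $m(-\bar z)\asymp m(z)$.

(iii) Suppose that $m(z)\asymp m(z')$ for $|z|\le|z'|\le2|z|$. Then for every $\beta$ the laws are equivalent if $\int m^4|z|^2d^2z<\infty$, and singular otherwise.
\end{theorem}

The argument of ref.~\cite{MS} needs $\iint G\,d\mu\,d\mu<\infty$. This implies $I(\nu)<\infty$, because $K\le G$. The converse fails: the mass $m^2=(1+|z|)^{-2}(y+(1+|z|)^{-7})^{-7/4}$ has $\iint G\,d\mu\,d\mu=\infty$ and $\int p\,d\mu<\infty$.

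For $\beta=0$ and $m=(1+|z|)^\alpha$ the theorems give a complete picture:
\begin{center}
\begin{tabular}{lll}
$\alpha<-1$ & $\cZ_t$ is a uniformly integrable martingale & equivalent laws\\
$-1\le\alpha\le1$ & $\cZ_t$ is a martingale that tends to $0$ & singular laws\\
$\alpha>1$ & $\cZ_t$ is a strict local martingale & singular laws
\end{tabular}
\end{center}
Transience and factorization hold in all three regimes.

Two questions remain open. We expect that the exception in Theorem~\ref{t3}(ii) can only be $\beta=0$ or $\beta=\pi$, where one boundary value vanishes, but we have not proved this for general masses. We also do not know when $T$ is finite for $0<\beta<\pi$ beyond the range of Theorem~\ref{t2}(i). Massive SLE(2) is not treated here.

Section~\ref{basics} collects notation and known facts. Theorems~\ref{t1} and~\ref{t2} are proved in Section~\ref{massive}, and Theorem~\ref{t3} in Section~\ref{eqsing}. Appendix~\ref{ito} recalls the Ito derivatives, and Appendix~\ref{spiral} contains a lower bound on the drift.

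\section{Basics and notations}\label{basics}

We write $\bD(z,r)$ for the disc of centre $z$ and radius $r$, and $A_k=\{2^k\le|z|\le2^{k+1}\}$. We tile $\bH$ by Whitney squares $Q$ of side $\ell(Q)$ comparable to their height. They are chosen so that the doubled square $Q^*$ has diameter at most a tenth of its distance to $\bR$. Put $L=\max(|\beta|,|\pi-\beta|)$. Constants in $\lesssim$ and $\asymp$ never depend on the scale or on the past of the curve.

\subsection{Critical SLE(4)}

Let $G_t$ be the Green function of $\bH_t$ and $\cF_t$ the filtration of the curve. Under $P_0$,
\begin{equation}\label{had}
da_t(z)=\theta_t(z)\,dB_t,\qquad dG_t(z,z')=-\theta_t(z)\theta_t(z')\,dt .
\end{equation}
SLE(4) is a simple transient curve that meets $\bR$ only at $0$ \cite{RS}, and it is reversible \cite{Zhan}. With positive probability, its initial part stays uniformly close, up to parametrization, to any given simple arc from $0$ in $\bH$ \cite{TY}. For real $x\ne0$, and for $z\in\bH$ with $r\le y/2$, we have \cite{AK,Bef}
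\begin{equation}\label{hit}
P_0[\gamma\text{ meets }\bD(x,r)]\lesssim r/|x|,\qquad P_0[\gamma\text{ meets }\bD(z,r)]\lesssim(r/y)^{1/2}p(z).
\end{equation}

We also use three deterministic facts \cite{Law,LLN}. The capacity time $t$ is comparable to the total area of the Whitney squares met by $\gamma_{[0,t]}$. The radius of $\gamma_{[0,t]}$ is $\lesssim\sqrt t+\sup_{s\le t}|\xi_s|$. Finally, if $\gamma_{[0,t]}\subset\overline{\bD}_R$, then
\begin{equation}\label{dist}
|h_t(z)-z|\le5R,\quad\text{and on }\{|z|\ge10R\}\text{ the map }h_t\text{ is uniformly bi-Lipschitz.}
\end{equation}
On that set $h_t$ therefore preserves $y$, $|z|$, $p$, $G$ and $K$ up to constants.

\subsection{Brownian paths and energies}

For a path $\omega$ let $V(\omega)=\frac12\int m^2(\omega_s)\,ds$. For Brownian motion from $z$ stopped on $\partial\bH_t$ we have
$$\Phi_t(z)=\mathbf E_z[\varphi_t(\omega_{\rm end})e^{-V}],\qquad w_t(z):=\mathbf E_z[1-e^{-V}]\le w(z).$$
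Thus $|\Phi_t-\varphi_t|\le Lw$, and the Markov property gives $w=G\nu$. The massive Green function $G^{[m]}_t(z,z')$ is the mass of the Brownian paths from $z$ to $z'$ in $\bH_t$, weighted by $e^{-V}$.

Let $\mathfrak E_t$ be the measure on Brownian excursions in $\bH_t$ from the tip, normalized so that $\mathfrak E_t[V]=\int\theta_t\,d\mu$ for every mass. The Markov property gives
\begin{equation}\label{exc}
f_t:=\int\theta_t(1-w_t)\,d\mu=\mathfrak E_t[1-e^{-V}],\qquad F_t=-2\,\mathfrak E_t[\varphi_t(\omega_{\rm end})(1-e^{-V})].
\end{equation}
Hence $|F_t|\le2Lf_t$. If $m^2=m_1^2+m_2^2$, then with obvious notation
\begin{equation}\label{diff}
|F_t^{[m]}-F_t^{[m_1]}|\le2L\big(f_t^{[m]}-f_t^{[m_1]}\big)\le2Lf^{[m_2]}_t .
\end{equation}

Put $D(u)=\frac1{2\pi}\int|\nabla u|^2$ and $\cQ(u)=D(u)+\int u^2d\mu$. Let $H^1_0$ be the completion of the test functions for $D$. If $u=G^{[m]}\lambda$ with $\lambda\ge0$ and $S$ is closed, Dirichlet's principle says that
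\begin{equation}\label{dir}
\iint\big(G^{[m]}-G^{[m]}_{\bH\setminus S}\big)\,d\lambda\,d\lambda=\min\{\cQ(v):v\in H^1_0,\ v\ge u\text{ on }S\}.
\end{equation}
The minimizer, called the reduced function, equals $u$ on $S$ up to a polar set. If $\chi$ is a bounded Lipschitz function, integration by parts gives
\begin{equation}\label{cac}
\cQ(\chi u)=\frac1{2\pi}\int u^2|\nabla\chi|^2+\int\chi^2u\,d\lambda .
\end{equation}
Both formulas hold in any subdomain and for $m=0$.

The capacity of $S$ in an open set $\Omega$ is the minimum of $D(v)$ over $v\in H^1_0(\Omega)$ with $v\ge1$ on $S$. Suppose that an arc crosses an annulus of radii $r_1<r_2$, all of whose circles meet the complement of $\Omega$. Integration over these circles shows that its capacity is $\gtrsim\log(r_2/r_1)$.

\section{Massive SLE(4) with arbitrary mass}\label{massive}

\subsection{The drift and its energy}

Suppose first that $m$ has bounded support. With $\Theta_t=\theta_t-G^{[m]}_t(\theta_t\mu)$ we have $f_t=\int\Theta_td\mu$. The computations of ref.~\cite{BBC}, recalled in Appendix~\ref{ito}, give
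\begin{equation}\label{itos}
d\log\cZ_t=\tfrac12F_tdB_t-\tfrac18F_t^2dt,\qquad d\Phi_t=\Theta_t\,(dB_t-\tfrac12F_tdt),\qquad dG^{[m]}_t=-\Theta_t\otimes\Theta_t\,dt .
\end{equation}
The next lemma holds for every mass. It holds curve by curve, so the set $S$ may depend on $\gamma$.

\begin{lemma}\label{energy}
Let $S$ be closed. If $u\in H^1_0$ and $u\ge w$ on $S\cap\bH$, then $\int\ind_{\gamma_t\in S}f_t^2\,dt\le\cQ(u)$. If $\chi$ is bounded and Lipschitz with $\chi=1$ on $S$, then
\begin{equation}\label{star}
\int\ind_{\gamma_t\in S}\,f_t^2\,dt\le\frac1{2\pi}\int w^2|\nabla\chi|^2+\int\chi^2w\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ have bounded support. Consider the weighted Brownian paths in $\bH$ with both endpoints integrated against $\mu$. By eq.~(\ref{itos}), those that meet $\gamma_{[0,t]}$ have mass $\int_0^tf_s^2ds$. So $f_s^2ds$ is the distribution of the first parameter $s$ for which $\gamma_s$ lies on the path. The integral in the lemma is therefore at most the mass of the paths that meet $S$. Now use eqs.~(\ref{dir}) and~(\ref{cac}) with $\lambda=\mu$, for which $G^{[m]}\mu=w$.

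For a general mass, apply this to $m\ind_{\bD_n}$. As $n$ grows, the corresponding $w$, $\mu$ and $f_t$ increase to those of $m$.
\end{proof}

By eq.~(\ref{star}), $\int_0^{\tau_r}f_t^2dt$ is bounded by a constant that depends on $r$ and $m$. By eq.~(\ref{diff}), the drifts of the masses $m\ind_{\bD_n}$ converge to $F$ in $L^2([0,\tau_r])$. Hence their ratios $\cZ_{t\wedge\tau_r}$ converge in probability, and they are bounded in $L^2$. The measures $\cZ_{\tau_r}P_0$ on $\cF_{\tau_r}$ are consistent and define $P_m$. Girsanov's theorem gives the stochastic equation and its uniqueness in law. This proves Theorem~\ref{t1}(i).

The same limit, applied to eq.~(\ref{itos}), shows that $\Phi_t(z)$ is a bounded $P_m$-martingale, with
\begin{equation}\label{qv}
\vev{\Phi(z),\Phi(z')}_t=\big(G^{[m]}_0-G^{[m]}_t\big)(z,z').
\end{equation}

We record three more consequences of Girsanov's theorem.
\begin{itemize}
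\item We have $\EX_0\cZ_t=P_m[T>t]$.
\item If $\int F_t^2dt$ is almost surely finite under both laws, they are equivalent. If it is $P_0$-almost surely infinite, then $\cZ_t\to0$ and they are singular.
\item Erasing the mass in $\bD_R$ replaces $P_m$ by an equivalent law. Indeed, by eq.~(\ref{diff}) and eq.~(\ref{star}) with $\chi=1$, the squared difference of the drifts has integral at most $4L^2\mu(\bD_R)$.
\end{itemize}

\subsection{Transience}

Let $\sigma$ be a stopping time bounded by some $\tau_r$. The tip and $\infty$ divide $\partial\bH_\sigma$ into a left and a right arc. Call an open set $\Omega\subset\bH_\sigma$ \emph{one-sided} if none of its components borders both arcs. Put $\Sigma=\partial\Omega\cap\bH_\sigma$, and let $\varpi$ be the harmonic measure of $\Sigma$ in $\Omega$.

For a closed set $S$ let $\mathfrak e=\sup\int\varpi\,d\lambda$, where $\lambda$ ranges over the equilibrium measures in $\Omega$ of the compact subsets of $S\cap\Omega$. This is the mass of the Brownian excursions from $S$ to $\Sigma$ in $\Omega$. By Douglas' formula for the Dirichlet integral, $\mathfrak e\le D(\chi)$ whenever $\chi=1$ on $S$ and $\chi=0$ on $\Sigma$.

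\begin{lemma}\label{flux}
Let $\Omega$ and $S$ be determined at time $\sigma$, with $\Omega$ one-sided and $m=0$ on $\Omega$. Given $\cF_\sigma$, the $P_m$-probability that the curve later traces an arc in $S\cap\Omega$ with capacity at least $\kappa$ in $\Omega$ is $\lesssim L\mathfrak e/\sqrt\kappa$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the equilibrium measure of a compact set $S'\subset S\cap\Omega$, restricted to the components that do not border the left arc. Brownian motion from these components is not killed before it hits $\Sigma$. Hence, there,
$$\Phi_\sigma+\beta\le2L\varpi,\qquad\Phi_t+\beta\ge-2L\varpi\quad\text{for all }t\ge\sigma.$$
So $Y_t=\int(\Phi_t+\beta+2L\varpi)\,d\lambda$ is a nonnegative continuous martingale with $Y_\sigma\le4L\mathfrak e$. It is a time-changed Brownian motion, so its quadratic variation reaches $\kappa$ with probability $\lesssim L\mathfrak e/\sqrt\kappa$.

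By eq.~(\ref{qv}), this quadratic variation is at least $\iint(G_\Omega-G_{\Omega\setminus\gamma})\,d\lambda\,d\lambda$. By eq.~(\ref{dir}), that is at least the capacity of any arc traced in $S'$ within these components. The other components are treated with $\pi-\beta-\Phi_t$. Finally let $S'$ exhaust $S\cap\Omega$.
\end{proof}

We now prove Theorem~\ref{t1}(ii). Fix $r$ and let $R\gg r$. We may erase the mass in $\bD_R$. For $n>R$ take
$$\sigma=\tau_n,\qquad\Omega=\bH_\sigma\cap\bD_R,\qquad S=\overline{\bD}_{2r}.$$
The radial ray from the tip to $\infty$ separates the two boundary arcs and avoids $\Omega$, so $\Omega$ is one-sided. A logarithmic cutoff gives $\mathfrak e\lesssim1/\log(R/2r)$.

A return to $\bD_r$ produces an arc that crosses $\{r\le|z|\le2r\}$, and such an arc has capacity $\gtrsim1$. Choose $R/r$ large. By Lemma~\ref{flux}, the conditional probability of a return after $\tau_n$ is then at most $1/2$, for every $n>R$. By L\'evy's zero--one law, the curve almost surely does not return at arbitrarily late times. Since $r$ is arbitrary, $\gamma_t\to\infty$.

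\subsection{Decomposition of the field}

Let $J$ be a test function. By eq.~(\ref{qv}),
$$\exp\Big[i(J,\Phi_t)-\tfrac12\big(J,G^{[m]}_tJ\big)\Big]$$
is a bounded $P_m$-martingale. At $t=0$ it is the characteristic function of the massive field in $\bH$.

By transience, $\gamma$ cuts $\bH$ into two domains, and $\gamma_{[t,T)}$ eventually avoids any given bounded path. We may therefore let $t\uparrow T$ in the Brownian representations, by dominated convergence. The function $G^{[m]}_t$ tends to the massive Green function of $\bH\setminus\gamma$. On each side, $\Phi_t$ tends to the massive harmonic extension of the constant $-\beta$ or $\pi-\beta$.

The limit of the martingale is thus the conditional characteristic function of the sum in Theorem~\ref{t1}(iii). Taking expectations proves that statement.

\subsection{True and strict martingales}

We first prove Theorem~\ref{t2}(i). Work under $P_m$ on the event $T<\infty$. For $k\ge0$ let $t_k$ be the time spent by the tip in $A_k$. Let $\alpha_k$ be the area of the union of the squares $Q^*$ such that $Q$ meets $\gamma\cap A_k$. Both $\sum t_k$ and $\sum\alpha_k$ are $\lesssim T$, so the numbers $b_k=\sqrt{t_k\alpha_k}$ are summable.

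Put $\rho_k=\rho(2^{k+3})$. On these squares $w\lesssim\rho_ky$, as one sees by stopping Brownian motion when it leaves $\bD(x,1/\rho_k)$. Apply eq.~(\ref{star}) with a cutoff supported in the squares and satisfying $|\nabla\chi|\lesssim1/y$. This gives
$$\int\ind_{\gamma_t\in A_k}f_t^2\,dt\lesssim\rho_k^2\alpha_k,\qquad\text{hence}\qquad\int\ind_{\gamma_t\in A_k}|F_t|\,dt\lesssim\rho_kb_k .$$

The Brownian part of $\xi$ is bounded on $[0,T)$, while $|\xi|$ must reach a constant times $2^n$ before $\tau_{2^n}$. So $S_n=\sum_{k\le n}\rho_kb_k\ge c2^n$ for all $n\ge n_0$. Since $1/\rho_k$ is nonincreasing, summation by parts gives
$$\sum_{k\le N}b_k=\sum_{k<N}S_k\Big(\frac1{\rho_k}-\frac1{\rho_{k+1}}\Big)+\frac{S_N}{\rho_N}\ \ge\ c\sum_{k=n_0}^N\frac{2^{k-1}}{\rho_k}.$$
The right side diverges as $N\to\infty$, which is a contradiction. Hence $T=\infty$ and $\EX_0\cZ_t=1$.

For part (ii) we may assume $\beta\le0$, by reflection. Then $0\le\Phi_t\le L$. Write $\rho=\rho(|z|)$ and suppose that $\rho y\ge4$. On $\bD(z,y/2)$ we have $m\asymp\rho$, so $\Phi_0(z)\lesssim e^{-c\rho y}$.

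If $\gamma$ meets $\bD(z,1/\rho)$, the Brownian loops at $z$ that stay in $\bD(z,2/\rho)$ and meet $\gamma$ have weighted mass $\gtrsim1$. By eq.~(\ref{qv}) we then have $\vev{\Phi(z)}_T\gtrsim1$. Therefore
$$P_m[\gamma\text{ meets }\bD(z,1/\rho)]\lesssim\EX_m\vev{\Phi(z)}_T\le L\,\Phi_0(z)\lesssim e^{-c\rho y}.$$
Cover a Whitney square by $O((\rho\ell)^2)$ such discs. With a smaller $c$, the square is met with probability $\lesssim e^{-c\rho\ell}$; this is trivial when $\rho\ell\lesssim1$. Comparing capacity with area, we obtain
$$\EX_mT\lesssim\int_\bH e^{-c\rho(|z|)y}\,d^2z\lesssim\int_\bR\frac{dx}{\rho(|x|)}<\infty .$$

\section{Equivalence and singularity}\label{eqsing}

\subsection{Preliminary estimates}

Put $s_k=\int_{A_k}p\,d\nu$. Evaluating $G\nu\le1$ at $i2^k$ and at the centre of $Q$ gives $s_k\lesssim1$ and $\nu(Q^*)\lesssim1$. We have $K\nu\gtrsim p\,s_k$ on $A_k$, and $K\nu\gtrsim p\,\nu(Q^*)$ on $Q^*$. Hence, with $p(Q)$ the value of $p$ at the centre,
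\begin{equation}\label{sums}
\sum_ks_k^2+\sum_Qp(Q)\,\nu(Q^*)^2\lesssim I(\nu).
\end{equation}

For a measure $\lambda$ on $\bH$ put $\cE(\lambda)=\int_0^\infty(\int\theta_t\,d\lambda)^2dt$. By eqs.~(\ref{had}) and~(\ref{dir}), this is the Dirichlet energy of the reduced function of $G\lambda$ on $\gamma$.

\begin{lemma}\label{small}
If $\lambda=\lambda'+\lambda''$ and $\delta>0$, then
$$P_0[\cE(\lambda)>\delta]\lesssim\delta^{-1}\iint K\,d\lambda'd\lambda'+\delta^{-1/2}\int p\,d\lambda''.$$
\end{lemma}

\begin{proof}
We have $\cE(\lambda)\le2\cE(\lambda')+2\cE(\lambda'')$. The integral of $a_t$ against $\lambda''$ over the right quadrant is a nonnegative martingale. So is the integral of $\pi-a_t$ over the left quadrant. Both start from $\lesssim\int p\,d\lambda''$, and $\cE(\lambda'')$ is at most twice the sum of their quadratic variations. This gives the second term.

For the first term it suffices to show that $\EX_0(G-G_\infty)(z,z')\lesssim K(z,z')$. Put $d=|z-\bar z'|$. If $|z-z'|\le d/2$, then $K\asymp p(z)\asymp p(z')$. The expectation is the covariance of $a_\infty(z)$ and $a_\infty(z')$, and both variances are $\lesssim p(z)$.

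Otherwise $G(z,z')\lesssim yy'/d^2$, which is enough when $d\ge(|z|+|z'|)/100$. In the remaining case both points lie in $\bD(x,2d)$, with $|x|\asymp|z|+|z'|$. If $\gamma$ avoids $\bD(x,r)$ for some $r\ge4d$, then $G-G_\infty\lesssim yy'/r^2$. Summing over dyadic $r$ with eq.~(\ref{hit}) gives the bound $yy'/(d|x|)$.
\end{proof}

The mass may be very dense on tiny sets. These are handled by Cartan's covering argument.

\begin{lemma}\label{cartan}
The set of $z\in Q$ where $G(\nu\ind_{Q^*})(z)>1/8$ is covered by discs of radii $r_i\le\ell(Q)/100$ such that $\sum_i(r_i/\ell(Q))^{1/2}\lesssim\nu(Q^*)^2$.
\end{lemma}

\begin{proof}
Scale so that $\ell(Q)=1$, and put $s=\nu(Q^*)$. We may assume that $s$ is small. Let $0<\delta<1/500$. Suppose that $\nu(Q^*\cap\bD(z,r))\le s(r/\delta)^{1/2}$ for all $r\le\delta$. Then the potential at $z$ is at most $s(C+\log(1/\delta))$, which equals $1/8$ for $\delta=e^{C-1/(8s)}$. By Vitali's lemma, the other points are covered by discs with $\sum r_i^{1/2}\lesssim\delta^{1/2}\lesssim s^2$.
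\end{proof}

\subsection{Equivalence}

Assume $I(\nu)<\infty$. We shall show that, under either law,
\begin{equation}\label{goal}
P\Big[\int_0^Tf_t^2\,dt<\infty\ \Big|\ \cF_{\tau_r}\Big]\ge c>0\qquad\text{for all large }r .
\end{equation}
By L\'evy's zero--one law the integral is then almost surely finite, and Theorem~\ref{t3}(i) follows.

Split $\nu=\nu'+\nu''$, where $\nu'$ is the restriction to $\{K\nu\le p\}$. Then $\iint K\,d\nu'd\nu'+\int p\,d\nu''\le I(\nu)$. Put $w_Q=G(\nu\ind_{\bH\setminus Q^*})$.

By eq.~(\ref{sums}), $s_k\to0$. Let $Q$ meet $A_k$ and lie in a fixed cone $\{y\ge c|z|\}$. Then $w_Q\lesssim\sum_j2^{-|j-k|}s_j$ on $Q$. So $\sup_Qw_Q$, $\nu(Q^*)$ and the average of $w$ over $Q$ all tend to $0$ as $Q\to\infty$ in the cone.

\medskip\noindent\emph{Step 1: the tip leaves the boundary.}
Let $M$ be a large constant and $R=M^2r$. Let $y_*\in[2r,3r]$ be a deterministic height, to be chosen in Step 4. Let $\sigma$ be the first time at which the curve reaches height $y_*$ or leaves $\bD_R$. We claim that under either law, given $\cF_{\tau_r}$, the height is reached first with probability at least $1/2$.

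Choose $z_0\in\bD(iMr,r)$ such that $w(z_0)\to0$ as $r\to\infty$. By eq.~(\ref{dist}), $a_{\tau_r}(z_0)=\pi/2+O(1/M)$. If the curve leaves $\bD_R$ first, then $\bH_\sigma\cap\bD_R$ is one-sided. In that case $a_\sigma(z_0)$ is within $O(1/M)$ of $0$ or $\pi$.

Since $|\Phi_t-\varphi_t|\le Lw$, the martingale $\Phi_t(z_0)$ has then moved by at least $1$. But the curve stays below height $3r$ up to $\sigma$, so the quadratic variation (\ref{qv}) is $O(1/M)$. This proves the claim for $P_m$, and the same argument with $m=0$ proves it for $P_0$.

We fix $M$ and condition on a past $\gamma_{[0,\sigma]}$ that reaches height $y_*$. In Steps 2 to 5 the rest of the curve, $\gamma^+$, has the critical law. Put $h=h_\sigma$, so that $h(\gamma^+)$ is an SLE(4). Let $\Sigma$ be the vertical ray above the tip. The set $\Omega=\bH_\sigma\setminus\Sigma$ is one-sided. All estimates below are uniform in the past.

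\medskip\noindent\emph{Step 2: the curve stays away from $\bR$ in $\bD_{40R}$.}
Apply Lemma~\ref{flux} to the critical law, with $S=\{|z|\le41R,\ y\le r\}$. Here $\mathfrak e\le C(M)$. A visit to a point of $\bD_{40R}$ with $y<\eps r$ produces an arc in $S$ that crosses an annulus of radii $\eps r$ and $r$ centred on $\bR$. Its capacity is $\gtrsim\log(1/\eps)$. We can therefore fix $\eps$ so that, with probability at least $3/4$,
$$\gamma^+\cap\bD_{40R}\subset U:=\{|z|\le40R,\ y\ge\eps r\}.$$

\medskip\noindent\emph{Step 3: the distant mass has small energy.}
Let $\tilde\nu$ be the image under $h$ of the restriction of $\nu$ to $\{|z|>10R\}$, plus an atom at $iR$ of mass $R^{-1}\int_{\bD_{10R}}y\,d\nu$. This mass tends to $0$ because $s_k\to0$. By eq.~(\ref{dist}),
$$w\lesssim(G\tilde\nu)\circ h\qquad\text{on }\{|z|\ge20R\}.$$
Let $v_1\in H^1_0$ be the reduced function of $G\tilde\nu$ on $h(\gamma^+)$, composed with $h$. Then $v_1\gtrsim w$ on $\gamma^+\setminus\bD_{20R}$.

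The map $h$ preserves $p$ and $K$ up to constants, and the integrals for $\nu'$ and $\nu''$ have vanishing tails. So Lemma~\ref{small} shows that $D(v_1)\to0$ in probability as $r\to\infty$.

\medskip\noindent\emph{Step 4: the curve avoids $\{w>1/4\}$.}
Call a Whitney square \emph{inner} if it meets $U$, and \emph{outer} if it is not inner and meets $\{|z|\ge40R\}$. We show that, with probability tending to $1$, the curve $\gamma^+$ does not meet $\{w>1/4\}$ in any such square. A point of $Q$ with $w>1/4$ either has $w_Q>1/8$ or lies in one of the discs of Lemma~\ref{cartan}.

The first case does not occur in inner squares when $r$ is large. Suppose that $\gamma^+$ visits a point with $w_Q>1/8$ in an outer square. By Harnack's inequality, $w\gtrsim1$ on an arc of $\gamma^+$ of diameter $\gtrsim\ell(Q)$. This forces $D(v_1)\gtrsim1$, which has vanishing probability.

By eqs.~(\ref{hit}) and~(\ref{dist}), the discs of the outer squares are met with probability $\lesssim\sum_{Q\ \rm outer}p(Q)\nu(Q^*)^2$. This tends to $0$ by eq.~(\ref{sums}).

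The inner squares are bounded in number and have sides comparable to $r$. So their discs $\bD(z_i,r_i)$ satisfy $\sum(r_i/r)^{1/2}\to0$. Averaging over $[2r,3r]$, we can choose $y_*$ so that $\sum(r_i/|y_i-y_*|)^{1/2}\to0$. It remains to check that
\begin{equation}\label{spot}
P_0[\gamma^+\text{ meets }\bD(z_i,r_i)\mid\cF_\sigma]\lesssim(r_i/\Delta)^{1/2},\qquad\Delta=|y_i-y_*| .
\end{equation}
We may assume $\Delta\ge100r_i$. Let $d$ be the distance from $z_i$ to $\partial\bH_\sigma$. If $d<\Delta$, then $y_i<y_*$, so $\Sigma$ is at distance at least $\Delta$ from $z_i$.

If $d\ge10r_i$, Koebe's theorem and eq.~(\ref{hit}) give the bound $C(r_i/d)^{1/2}\sin a_\sigma(z_i)$. This suffices when $d\ge\Delta$. When $d<\Delta$, we have $\sin a_\sigma(z_i)\lesssim\varpi(z_i)\lesssim(d/\Delta)^{1/2}$ by Beurling's estimate.

If $d<10r_i$, use Lemma~\ref{flux} with $S=\overline{\bD}(z_i,20r_i)$. A visit produces an arc that crosses the annulus of radii $10r_i$ and $20r_i$. The boundary of $\bH_\sigma$ crosses it too, so the arc has capacity $\gtrsim1$. The excursions from $S$ that reach $\partial\bD(z_i,40r_i)$ have mass $\lesssim1$. By Beurling's estimate they go on to $\Sigma$ with probability $\lesssim(r_i/\Delta)^{1/2}$. This proves eq.~(\ref{spot}).

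\medskip\noindent\emph{Step 5: conclusion.}
For large $r$, the following hold together with probability at least $1/2$:
$$\gamma^+\cap\bD_{40R}\subset U,\qquad D(v_1)\le1,\qquad w\le1/4\ \text{ on }\gamma^+ .$$
Let $\chi$ equal $1$ on $U$ and be cut off at the scale of the inner squares. By eq.~(\ref{cac}) for zero mass, $v_2=\chi w$ has $D(v_2)\le C$. So $v=Cv_1+v_2$ has bounded energy and dominates $w$ on $\gamma^+$. The function
$$u=v\cdot\min\big(1,(2-4w)_+\big)$$
still dominates $w$ on $\gamma^+$, and $\mu\le2\nu$ on its support.

Since $0<w\le1$ and $-\Delta w=2\pi\nu$, testing this equation against $v^2/w$ gives
$$\int v^2d\nu+\int v^2|\nabla w|^2\lesssim D(v).$$
Hence $\cQ(u)\le C$, and Lemma~\ref{energy} gives $\int_\sigma^\infty f_t^2dt\le C$.

Let $\mathcal B$ be the event that this last bound holds. We have shown that $P_0[\mathcal B\mid\cF_\sigma]\ge1/2$. Stop when the integral reaches $C+1$, and let $Z$ be the conditional density of $P_m$ at that time. Then $\EX_0[Z^{-1}\mid\cF_\sigma]$ is bounded by a constant. The Cauchy--Schwarz inequality gives $P_m[\mathcal B\mid\cF_\sigma]\ge c$. With Step 1, this proves eq.~(\ref{goal}).

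\subsection{Divergence of the energy}

We now show that $I(\nu)=\infty$ implies $\int f_t^2dt=\infty$ under $P_0$. Since $f_t\ge\int\theta_t\,d\nu$, it is enough to work with the fixed measure $\nu$. We begin with one scale.

\begin{lemma}\label{one}
There is a constant $N$ with the following property. Let $\lambda$ be a finite measure on $W=\{1/4\le|z|\le8,\ \arg z\le3\pi/4\}$ with $\int p\,d\lambda\lesssim1$. Then the martingale $X_t=\int a_t\,d\lambda$ satisfies $\EX_0[1\wedge\vev X_{\tau_N}]\gtrsim I(\lambda)$.
\end{lemma}

\begin{proof}
Let $P^z$ be $P_0$ weighted by the bounded martingale $a_t(z)/a_0(z)$. Put
$$c_t(z,z')=\int_0^t\frac{\theta_s(z)\theta_s(z')}{a_s(z)}\,ds,\qquad C_t(z)=\int c_t(z,z')\,\lambda(dz').$$
Let $\tau$ be the minimum of $\tau_N$ and the time at which $\vev X$ reaches $1$. Then
$$e:=\EX_0[1\wedge\vev X_{\tau_N}]=\EX_0\vev X_\tau=\int a_0(z)\,\EX^z[C_\tau(z)]\,\lambda(dz).$$
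Since $P_0[\tau<\tau_N]\le e$, the Cauchy--Schwarz inequality gives
$$\int a_0(z)P^z[\tau<\tau_N]\,\lambda(dz)=\EX_0[X_\tau;\tau<\tau_N]\le X_0e+e\lesssim e .$$
Adding the two relations, we get $e\gtrsim\int a_0(z)\,\EX^z[1\wedge C_{\tau_N}(z)]\,\lambda(dz)$.

Put $d=|z-\bar z'|$. On $W$ we have $a_0\asymp p\asymp y$ and $K(z,z')/p(z)\asymp y'/d$. We claim that
\begin{equation}\label{point}
P^z\big[c_{\tau_N}(z,z')\ge c\,y'/d\big]\ge c\qquad(z,z'\in W).
\end{equation}
By the reverse Markov inequality, this gives $C_{\tau_N}(z)\gtrsim K\lambda(z)/p(z)$ with $P^z$-probability $\gtrsim1$, and the lemma follows.

Let $d_0$ be a small constant. If $d\ge d_0$, use only the times before $\tau_{1/100}$. During this period $a_t(z)\asymp\theta_t(z)\asymp y$ and $\theta_t(z')\asymp y'$. Also $P^z$ is comparable to $P_0$. This gives eq.~(\ref{point}).

If $d<d_0$, put $\zeta=x+id$. Let $\tau'$ be the hitting time of $\bD(x,4d)$, and $\sigma=\tau'\wedge\tau_N$. Up to $\sigma$, the functions $a_t$ and $\theta_t$ are positive and harmonic in the half disc and vanish on its diameter. By the boundary Harnack principle, $P^z$ and $P^\zeta$ are comparable on $\cF_\sigma$, and
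$$c_\sigma(z,z')\gtrsim(y'/d)\,\vev{a(\zeta)}_\sigma .$$
We have $a_0(\zeta)\asymp d$. On $\{\tau_N<\tau'\}$ we have $a_\sigma(\zeta)\lesssim d/N$, because Brownian motion from $\zeta$ must reach $\partial\bD_N$ in order to exit on the left arc. By eq.~(\ref{hit}), $P_0[\tau'<\infty]\lesssim d$. Therefore
$$P^\zeta[a_\sigma(\zeta)<\eps]\lesssim1/N+\eps .$$
Fix $N$ and $\eps$ so that this probability is at most $1/2$. Then fix $d_0$ so that $a_0(\zeta)\le\eps/2$.

Under $P^\zeta$, and in the clock $\vev{a(\zeta)}$, the process $a(\zeta)$ is a three-dimensional Bessel process until it hits $\pi$. With probability at least $3/4$ it needs a time $\gtrsim\eps^2$ to reach $\eps$. So $\vev{a(\zeta)}_\sigma\gtrsim\eps^2$ with probability at least $1/4$. This proves eq.~(\ref{point}).
\end{proof}

Let $\nu_k$ be the restriction of $\nu$ to $\{2^{k-1}\le|z|\le2^{k+2},\ \arg z\le2\pi/3\}$. Let $\nu_k^-$ be its restriction to the mirror image of this set. For $z\in A_k$ with $x\ge0$ we have
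$$K\nu(z)\le K\nu_k(z)+Cp(z)\sum_j2^{-|j-k|}s_j,$$
and similarly for $x\le0$. As in eq.~(\ref{sums}), $s_k^2\lesssim I(\nu_k)+I(\nu_k^-)$. Hence $I(\nu)\lesssim\sum_k(I(\nu_k)+I(\nu^-_k))$. The terms with $k<0$ are summable because $m$ is locally bounded. By symmetry we may assume that $\sum_{k\ge0}I(\nu_k)=\infty$.

Put $\sigma_k=\tau_{2^k/100}$ and $\sigma_k'=\tau_{2^{k+1}N}$. By eq.~(\ref{dist}), the map $h_{\sigma_k}$ sends $\nu_k$ to a measure on $2^kW$ with a comparable value of $I$. Lemma~\ref{one}, scaling and the Markov property give
$$\EX_0\Big[1\wedge\int_{\sigma_k}^{\sigma_k'}f_t^2\,dt\ \Big|\ \cF_{\sigma_k}\Big]\gtrsim I(\nu_k).$$
Along a suitable arithmetic progression of indices, the time intervals are disjoint and the right sides have infinite sum. The conditional Borel--Cantelli lemma yields
\begin{equation}\label{div}
\int_0^\infty f_t^2\,dt=\infty\qquad P_0\text{-almost surely.}
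\end{equation}

\subsection{From the energy to the drift}

The drift $F_t$ may be much smaller than $f_t$, since $\Phi_t$ can vanish or change sign. We need a zero--one law.

\begin{lemma}\label{zeroone}
For every $m$ and $\beta$, the event $\{\int F_t^2dt<\infty\}$ has $P_0$-probability $0$ or $1$.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\gamma'$ be two curves that coincide apart from initial segments contained in $\bD_R$. Compare them at a common late position of the tip. The measure $\sqrt{dt}\,\mathfrak E_t$ does not depend on the uniformizing map. On excursions that avoid $\bD_R$, it is the same for both curves, and so are the values $\varphi_t(\omega_{\rm end})$.

Let $e_t$ be the $\mathfrak E_t$-mass of the excursions that enter $\bD_R$. By eq.~(\ref{exc}),
$$\big|F_t\sqrt{dt}-F'_{t'}\sqrt{dt'}\big|\le2L\big(e_t\sqrt{dt}+e'_{t'}\sqrt{dt'}\big).$$
Apply eq.~(\ref{star}) to the mass $n\ind_{\bD_R}$, with $\chi=0$ on $\bD_R$ and $\chi=1$ outside $\bD_{2R}$. Letting $n\to\infty$ gives $\int\ind_{|\gamma_t|\ge2R}\,e_t^2dt<\infty$, and likewise for $\gamma'$.

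So the event depends only on the germ of the curve at $\infty$. By reversibility and Blumenthal's law, it is trivial.
\end{proof}

We now prove Theorem~\ref{t3}(ii). Write $f_t=f_t^{\rm left}+f_t^{\rm right}$ according to the arc on which the excursion ends. Then
\begin{equation}\label{lr}
F_t=2\beta f_t-2\pi f^{\rm left}_t .
\end{equation}
By Lemma~\ref{zeroone}, if the laws are not singular then $F$ is $P_0$-almost surely square integrable. If this happened for two values of $\beta$, their difference would contradict eq.~(\ref{div}). It cannot happen for $\beta\notin[0,\pi]$, since then $|F_t|\gtrsim f_t$.

Suppose that $m(-\bar z)\asymp m(z)$. Multiplying $V$ by a bounded factor changes $1-e^{-V}$ by a bounded factor. By reflection, $f^{\rm left}$ is then almost surely square integrable if and only if $f^{\rm right}$ is. By eq.~(\ref{div}) neither is, which excludes $\beta=0$ and $\beta=\pi$.

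For Theorem~\ref{t3}(iii) we use the following lemma, proved in Appendix~\ref{spiral}.

\begin{lemma}\label{lspiral}
Let $\Lambda\ge1$ and $0<s\le1$. Suppose that $s/\Lambda\le m^2\le\Lambda s$ and $w\le\Lambda s$ on $\mathbb B=\bD(3i,2)$. Then $\int\ind_{\gamma_t\in\mathbb B}F_t^2\,dt\ge cs^2$ with $P_0$-probability at least $c$, where $c>0$ depends only on $\Lambda$ and $\beta$.
\end{lemma}

Put $q_k=4^km(i2^k)^2$, so that $\int m^4|z|^2d^2z\asymp\sum q_k^2$. If this sum is finite, then
$$I(\nu)\le\iint G\,d\mu\,d\mu\lesssim\sum_{j,k}2^{-|j-k|}q_jq_k<\infty,$$
and part (i) applies. Suppose that the sum is infinite. By Lemma~\ref{zeroone}, it is enough to show that $\int F_t^2dt=\infty$ with positive probability.

Assume first that $(q_k)$ is bounded. Call $k$ \emph{good} if $q_j\le2^{|j-k|/2}q_k$ for all $j$. For any $k$, an index $j$ that maximizes $2^{-|j-k|/2}q_j$ is good and satisfies $q_k\le2^{-|j-k|/2}q_j$. So $\sum q_k^2$ diverges over the good indices alone.

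For good $k$ we have $w\lesssim\sum_j2^{-|j-k|}q_j\lesssim q_k$ on $2^k\mathbb B$. Thus Lemma~\ref{lspiral} applies to $2^k\mathbb B$ with $s\asymp q_k$. These discs have bounded overlap. By the reverse Markov inequality, $\int F_t^2dt=\infty$ with positive probability.

Assume now that $(q_k)$ is unbounded, and take a large $k$ with $q_k\ge1$. Transport the mass by $h_{\sigma_k}$, call the result $\tilde m$, and put $q(\delta)=\delta^2\tilde m(3i\delta)^2$. By Koebe's theorem and the hypothesis on $m$, we have $\delta^2\tilde m^2\asymp q(\delta)$ on $\delta\mathbb B$, and $q(2\delta)\asymp q(\delta)$. Moreover $q(2^k)\gtrsim1$, and $q(\delta)\to0$ as $\delta\to0$. So $q(\delta)\asymp1$ for some $\delta$.

The proof of Lemma~\ref{lspiral} is conformally invariant, and it applies to $\delta\mathbb B$ with $s=1$. Hence $\int_{\sigma_k}^\infty F_t^2dt\ge c$ with probability at least $c$, for arbitrarily large $k$. The full integral is therefore infinite with positive probability. This completes the proof of Theorem~\ref{t3}.

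\appendix

\section{Ito derivatives}\label{ito}

We rederive eq.~(\ref{itos}), which is due to ref.~\cite{BBC}, for a bounded mass with bounded support. View $G_t$ as a positive Hilbert--Schmidt operator on $L^2(\mu)$, and denote the scalar product there by $(\cdot,\cdot)$. By eq.~(\ref{had}),
$$\EX_0\int_0^\infty(\theta_t,\theta_t)\,dt\le\pi^2\mu(\bH).$$
So $G_0-G_t=\int_0^t\theta_s\otimes\theta_s\,ds$ is of trace class, and $\varphi_t$ is an $L^2(\mu)$-valued martingale.

Put $U_t=(1+G_t)^{-1}$. Then $\Phi_t=U_t\varphi_t$, $\Theta_t=U_t\theta_t$ and $G_t^{[m]}=1-U_t$, with $dU_t=\Theta_t\otimes\Theta_t\,dt$. Since $F_t=-2(\Theta_t,\varphi_t)$, this gives the formulas for $d\Phi_t$ and $dG_t^{[m]}$. They hold at fixed points $z,z'$ as well, by the product rule applied to
$$\Phi_t(z)=\varphi_t(z)-\big(G_t(z,\cdot),\Phi_t\big),\qquad G^{[m]}_t(z,z')=G_t(z,z')-\big(G_t(z,\cdot),U_tG_t(\cdot,z')\big).$$

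The ratio of determinants in eq.~(\ref{ZF}), normalized at $t=0$, is the Fredholm determinant $\det(1-U_0(G_0-G_t))$. Its logarithmic derivative is $-(\theta_t,\Theta_t)$, as for the $\zeta$-regularized ratio of ref.~\cite{BBC}. Finally,
$$d(\varphi_t,\Phi_t)=-F_t\,dB_t+(\theta_t,\Theta_t)\,dt+\tfrac14F_t^2\,dt .$$
The terms $(\theta_t,\Theta_t)$ cancel in $d\log\cZ_t$, which gives the first formula of eq.~(\ref{itos}).

\section{A lower bound on the drift}\label{spiral}

We prove Lemma~\ref{lspiral}. The idea is to wind the curve into a spiral, so that the tip sees almost only the left boundary arc. By reflection we may assume $\beta\ne\pi$. By eq.~(\ref{diff}) it is enough to treat masses with bounded support, with uniform constants.

Let $\eps$ be small. Consider the segment $[0,2i]$ followed by the inward counterclockwise spiral
$$\eta(u)=3i-i(1-\eps u)e^{iu},\qquad0\le u\le7\pi/2 .$$
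With probability $c(\eps)>0$, an initial part of $\gamma$ is within $\eps$ of this arc, up to parametrization. We work on this event. Let $t_1<t_2<t_3$ be times that correspond to $u=3\pi$, $13\pi/4$ and $7\pi/2$. We shall show that
\begin{equation}\label{two}
\int_{t_1}^{t_3}f_t^2\,dt\gtrsim\eps s^2,\qquad\int_{t_1}^{t_3}(f_t^{\rm right})^2\,dt\lesssim\eps^2s^2 .
\end{equation}
By eq.~(\ref{lr}), $F_t=2\pi f_t^{\rm right}-2(\pi-\beta)f_t$. So eq.~(\ref{two}) proves the lemma once $\eps$ is small.

By eqs.~(\ref{itos}) and~(\ref{dir}), the first integral is the minimum of $\cQ(v)$ over $v\in H^1_0(\bH_{t_1})$ with $v\ge w_{t_1}$ on $\gamma_{[t_1,t_3]}$. The arc $\gamma_{[t_2,t_3]}$ lies inside the first turn, at distance $\asymp\eps$ from it. From there, Brownian motion in $\bH_{t_1}$ reaches $\bD(3i,1/2)$ with probability $\gtrsim\eps$. It is then killed with probability $\gtrsim s$. So $w_{t_1}\gtrsim\eps s$ on this arc. Integrating along radial segments of length $\lesssim\eps$ that join the arc to the first turn gives $D(v)\gtrsim\eps s^2$.

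For the second integral, put $d(z)=(1-|z-3i|)_+$, and let $t\in[t_1,t_3]$. The last full turn of $\gamma_{[0,t]}$ has its left side facing the centre. So Brownian motion from inside that turn can exit $\bH_t$ on the right arc only after coming within $C\eps$ of the tip. By Beurling's estimate, the harmonic measure of the right arc is at most
$$\psi(z)=\min\big(1,\ C\sqrt{\eps/d(z)}\big).$$
Hence $f^{\rm right}_t\le\int\Theta_t\psi\,d\mu$.

Let $v=G^{[m]}_{t_1}(\psi\mu)$, so that $v\le w$. Let $\chi$ equal $1$ on $\gamma_{[t_1,t_3]}$ and vanish outside its $\eps$-neighbourhood, with $|\nabla\chi|\le1/\eps$. The support of $\chi$ has area $\lesssim\eps$. By eqs.~(\ref{itos}), (\ref{dir}) and~(\ref{cac}),
$$\int_{t_1}^{t_3}(f_t^{\rm right})^2dt\le\frac1{2\pi}\int v^2|\nabla\chi|^2+\int\chi^2v\,\psi\,d\mu .$$

From the support of $\chi$, Brownian motion in $\bH_{t_1}$ can leave $\bD(3i,1+\eps)$ only through the channel between the two turns. This has probability $\lesssim e^{-c/\eps}$, and contributes $\lesssim se^{-c/\eps}$ to $v$. The rest of $v$ is bounded by the Green potential of the radial function $\Lambda s\psi$ in that disc. At distance $O(\eps)$ from the circle, this potential is $\lesssim\eps s\int_{\bD(3i,1+\eps)}\psi\,d^2z\lesssim\eps^{3/2}s$.

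So $v\lesssim\eps^{3/2}s$ on the support of $\chi$, and the right side above is $\lesssim\eps^2s^2$. This proves eq.~(\ref{two}).

\end{document}
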